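\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\CY}{(\mathrm{CY}_\theta)}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\Arg}{Arg}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[The Collins-Yau criterion in higher dimensions]{The Collins-Yau criterion for the deformed Hermitian-Yang-Mills equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C55; Secondary: 32Q15, 35J60.}
\keywords{Deformed Hermitian-Yang-Mills equation, hypercritical phase, slicing angle, Hurwitz stability}

\begin{abstract}
We show that the slicing angle criterion of Collins-Yau for the hypercritical deformed Hermitian-Yang-Mills equation is sufficient on every compact K\"ahler manifold, and that it is necessary if and only if the dimension is at most nine. We give a substitute which is valid in all dimensions. On K\"ahler threefolds, we show that the criterion is sufficient exactly for phases up to $5\pi/6$.
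\end{abstract}

\maketitle

\section{Introduction}

Let $(X^n,\omega)$ be a compact connected K\"ahler manifold with $n\geq2$, and let $\alpha$ be a closed real $(1,1)$ form. A solution of the deformed Hermitian-Yang-Mills (dHYM) equation with phase $\theta$ is a smooth form $\alpha_u=\alpha+\ii\partial\bar\partial u$ whose eigenvalues $\lambda_j$ with respect to $\omega$ satisfy
\begin{equation}\label{dHYM}
\sum_{j=1}^n\arccot\lambda_j=\theta,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. The phase is called supercritical if $\theta<\pi$ and hypercritical if $\theta<\frac\pi2$. The equation comes from mirror symmetry \cite{LYZ,MMMS}, where it is the counterpart of the special Lagrangian equation.

Collins-Jacob-Yau \cite{CJY} conjectured that solvability in the supercritical range is detected by one inequality on each subvariety. Chen \cite{Chen} obtained a criterion in terms of uniform stability along test families. Chu-Lee-Takahashi \cite{CLT}, using a method of Song \cite{Song}, removed the uniformity and proved the conjecture for projective manifolds. For general K\"ahler manifolds the conjecture is false, as shown by Zhang \cite{Zhang}, because the integral $\int_X(\alpha+\ii\omega)^n$ determines $\theta$ only modulo $2\pi$. Fang-Ma \cite{FangMa} gave a criterion without test families when $\theta\leq\frac{\pi}{n-1}$. Criteria involving an auxiliary K\"ahler class are given in \cite[Corollary 1.4]{CLT} and, for a large class of equations, in the recent work of Fu-Li-Zhang-Zhang \cite{FLZZ}.

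Collins-Yau \cite[Section 8]{CY} proposed to lift the phase by means of a winding angle. For an irreducible subvariety $V\subset X$ of dimension $p\geq1$, they consider
\[
Z_V(t)=-\int_Ve^{-\ii(t\omega+\ii\alpha)},\qquad t\geq1 .
\]
If this path avoids the origin, it has a unique continuous argument which tends to $-(p-2)\frac\pi2$ as $t\to+\infty$. The value of this argument at $t=1$ is the slicing angle $\varphi_V$.

\begin{defn}\label{def-CY}
Let $\theta\in(0,\pi)$. We say that $\CY$ holds if
\begin{enumerate}
\item[(i)] $Z_V(t)\neq0$ for all $t\geq1$ and all irreducible subvarieties $V\subset X$, including $X$;
\item[(ii)] $\varphi_X=\pi-\theta$;
\item[(iii)] $\varphi_V>\varphi_X$ for all irreducible subvarieties $V\subsetneq X$.
\end{enumerate}
\end{defn}

Condition (i) is expected to come from Chern number inequalities. For $V=X$ and a supercritical solution, such inequalities were proved by Collins-Xie-Yau \cite{CXY} when $n=3$, and by Han-Jin \cite{HanJin} when $n=4$. In dimension three the following is known. The ``only if'' part is due to Collins-Yau, and the ``if'' part, which was \cite[Conjecture 8.5]{CY}, is due to Chu-Lee.

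\begin{thm}[\cite{CY,ChuLee}]\label{thm-known}
Let $n=3$ and $\theta\in(0,\frac\pi2)$. Then \eqref{dHYM} is solvable if and only if $\CY$ holds.
\end{thm}

In these papers, (i) is expressed through the inequalities $\Im Z_V(1)>0$ and
\begin{equation}\label{Chern3}
\int_X\alpha^3\int_X\omega^3<9\int_X\alpha^2\wedge\omega\int_X\alpha\wedge\omega^2 .
\end{equation}
The two formulations agree, see Remark~\ref{rem-formulation}. Collins-Yau expected analogous Chern number inequalities in every dimension, and Collins-Shi \cite[Section 3]{CollinsShi} point out that a lifted angle should compute the phase whenever a solution exists. In this work we determine exactly the dimensions in which Theorem~\ref{thm-known} is true.

\begin{thm}\label{thm-main}
Let $(X^n,\omega)$ be a compact K\"ahler manifold and $\theta\in(0,\frac\pi2]$.
\begin{enumerate}
\item[(a)] In every dimension, $\CY$ implies that \eqref{dHYM} is solvable.
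\item[(b)] If $n\leq9$, then \eqref{dHYM} is solvable if and only if $\CY$ holds.
\end{enumerate}
\end{thm}

The bound in (b) is optimal, even for projective manifolds and arbitrarily small phase.

\begin{thm}\label{thm-counter}
For each $n\geq10$ there is a smooth projective $n$-fold $X$ with the following property. For every $\theta\in(0,\pi)$ there are K\"ahler classes $[\alpha]$ and $[\omega]$ on $X$ such that \eqref{dHYM} is solvable, but $\varphi_X$ is either undefined or negative. In particular, $\CY$ fails.
\end{thm}

Both results come from the location of the zeros of the polynomials
\[
P_V(z)=\int_V(\alpha+z\omega)^p .
\]
In the hypercritical range, $\CY$ forces all of these zeros into the left half-plane. It follows that $[\alpha]$ is K\"ahler, which is also the first step in \cite{ChuLee}, and that the phase is monotone along a test family. Conversely, for a K\"ahler class $[\alpha]$, the Khovanskii-Teissier inequalities identify $P_V$ with a Steiner polynomial of two convex bodies. The zeros of such polynomials lie in the left half-plane in degrees at most nine, by Henk-Hern\'andez Cifre \cite{HH}. Henk-Hern\'andez Cifre-Saor\'in \cite{HHS} showed that this fails in degree ten, using a truncated binomial polynomial. To prove Theorem~\ref{thm-counter}, we approximate such a polynomial by classes for which the dHYM equation is solvable.

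Although $\CY$ is not necessary in general, there is a criterion of the same shape in all dimensions. It uses only principal arguments and one Chern number inequality for each subvariety.

\begin{thm}\label{thm-all}
Let $(X^n,\omega)$ be a compact K\"ahler manifold. Then \eqref{dHYM} is solvable with some $\theta\in(0,\frac\pi2)$ if and only if $[\alpha]$ is K\"ahler and the following hold:
\begin{enumerate}
\item[(i)] for every irreducible subvariety $V\subset X$ of dimension $p\geq5$,
\[
(p-1)(p-2)\int_V\alpha^{p-3}\wedge\omega^3<6\int_V\alpha^{p-1}\wedge\omega ;
\]
\item[(ii)] $\frac\pi2<\Arg Z_X(1)<\pi$, and $\Arg Z_X(1)<\Arg Z_V(1)<\pi$ for every irreducible subvariety $V\subsetneq X$.
\end{enumerate}
\end{thm}

Finally, our method reaches beyond the hypercritical phase, and in dimension three it gives the optimal range. Let $\Phi_n>\frac\pi2$, $n\leq9$, be the angles of Theorem~\ref{thm-HHS} below. For instance, $\Phi_3=\frac{5\pi}6$ and $\Phi_4=\frac{3\pi}4$.

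\begin{thm}\label{thm-super}
\begin{enumerate}
\item[(a)] If $n\leq9$ and $0<\theta\leq\Phi_n$, then \eqref{dHYM} is solvable if and only if $\CY$ holds. In particular, Theorem~\ref{thm-known} is true for all $\theta\in(0,\frac{5\pi}6]$.
\item[(b)] For every $\theta\in(\frac{5\pi}6,\pi)$ there are a compact K\"ahler threefold $(X,\omega)$ and a class $[\alpha]$ which satisfy $\CY$ but admit no supercritical solution.
\end{enumerate}
\end{thm}

We do not determine the optimal supercritical range for $4\leq n\leq9$.

\medskip

Section 2 fixes notation and states the known results that we use. Theorems~\ref{thm-main} and \ref{thm-super}(a) are proved in Section 3, and the examples of Theorem~\ref{thm-counter} are constructed in Section 4. Section 5 contains the proof of Theorem~\ref{thm-all}, and Section 6 that of Theorem~\ref{thm-super}(b).

\section{Preliminaries and notations}

Throughout, $V$ denotes an irreducible analytic subvariety of $X$ of dimension $p\geq1$, possibly $X$ itself. The symbol $\Arg$ denotes the argument in $(-\pi,\pi]$ of a non-zero complex number. The polynomial $P_V$ is real, has degree $p$ and positive leading coefficient, and satisfies
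\begin{equation}\label{Z-P}
p!\,Z_V(t)=-\overline{P_V(\ii t)} .
\end{equation}
When $\varphi_V$ is defined, we put $\vartheta_V=\pi-\varphi_V$. By \eqref{Z-P}, $\vartheta_V$ is the value at $t=1$ of the continuous argument of $P_V(\ii t)$ which tends to $\frac{p\pi}2$ as $t\to+\infty$. Thus $\CY$ says that all $\vartheta_V$ are defined and
\[
\vartheta_V<\vartheta_X=\theta\qquad\text{for all }V\subsetneq X .
\]

\begin{thm}[Demailly-P\u aun {\cite[Theorem 4.2]{DP}}]\label{thm-DP}
The class $[\alpha]$ is K\"ahler if and only if $P_V(t)>0$ for all $V$ and all $t\geq0$.
\end{thm}

For $\theta\in(0,\pi)$ and $w\in\mathbb C$, set
\[
F_\theta(w)=\Re w-\cot\theta\cdot\Im w .
\]
If $w\neq0$, then $F_\theta(w)=|w|\sin(\theta-\Arg w)/\sin\theta$. The next statement contains the two cases of the criterion of Chu-Lee-Takahashi that we need.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.5]{CLT}}]\label{thm-CLT}
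Let $\theta\in(0,\pi)$ satisfy $F_\theta(P_X(\ii))=0$. Then \eqref{dHYM} is solvable under either of the following assumptions.
\begin{enumerate}
\item[(a)] There is a K\"ahler form $\gamma$ such that
\[
F_\theta\Big(\int_V(\alpha+t\gamma+\ii\omega)^p\Big)\geq0
\]
for all $V$ and all $t\geq0$, with strict inequality when $V\neq X$.
\item[(b)] $X$ is projective and $F_\theta(P_V(\ii))>0$ for all $V\neq X$.
\end{enumerate}
\end{thm}

If $[\gamma]$ is a K\"ahler class, then the positive numbers $a_k=\int_V\gamma^{p-k}\wedge\omega^k$ are log-concave, that is, $a_k^2\geq a_{k-1}a_{k+1}$. These are the Khovanskii-Teissier inequalities \cite[Section 5]{Demailly}, applied on a resolution of $V$. They allow us to use the following result. It is stated in \cite{HHS} for Steiner polynomials, and \cite[Lemma 2.1]{HHS} translates it into the form below.

\begin{thm}[\cite{HH}; {\cite[Theorems 1.1--1.3, Propositions 1.1--1.3]{HHS}}]\label{thm-HHS}
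There are angles
\[
\pi=\Phi_2>\Phi_3=\tfrac{5\pi}6>\Phi_4=\tfrac{3\pi}4>\Phi_5>\dots>\Phi_9>\tfrac\pi2
\]
with the following property. If $1\leq p\leq n\leq9$ and $a_0,\dots,a_p$ is a positive log-concave sequence, then every zero $w$ of $\sum_k\binom pka_kw^k$ satisfies $|\Arg w|\geq\Phi_n$.
\end{thm}

We also recall an elementary fact. Suppose that $\alpha$ itself solves \eqref{dHYM} with $\theta\in(0,\pi)$. Then $\alpha>\cot\theta\cdot\omega$, since $n\geq2$. By the interlacing of eigenvalues, the eigenvalues $\lambda'_j$ of $\alpha|_V$ with respect to $\omega|_V$ at a regular point of $V$ satisfy
\begin{equation}\label{restriction}
\sum_{j=1}^p\arccot\lambda_j'\leq\theta,\qquad\text{with strict inequality if }V\neq X .
\end{equation}

Given $\theta\in(0,\pi)$, we write
\[
x=\max\{0,-\cot\theta\},\qquad \theta_*=\max\{\theta,\tfrac\pi2\}=\Arg(\ii-x),
\]
and we parametrize the segment from $x$ to $\ii$ by
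\[
z(y)=(1-y)x+\ii y,\qquad y\in[0,1].
\]
Theorem~\ref{thm-CLT}(a) can be rephrased in terms of this segment.

\begin{lma}\label{lma-segment}
Let $\theta\in(0,\pi)$. Then \eqref{dHYM} is solvable if and only if $[\alpha+x\omega]$ is K\"ahler, $\Arg P_X(\ii)=\theta$, and for all $V$ and all $y\in(0,1]$,
\begin{equation}\label{segment}
P_V(z(y))\neq0,\qquad0\leq\Arg P_V(z(y))\leq\theta,
\end{equation}
the last inequality being strict when $V\neq X$.
\end{lma}

\begin{proof}
Assume these conditions, and choose a K\"ahler form $\gamma\in[\alpha+x\omega]$. For $t\geq0$,
\[
\int_V(\alpha+t\gamma+\ii\omega)^p=(1+t)^pP_V\Big(z\big(\tfrac1{1+t}\big)\Big),
\]
so Theorem~\ref{thm-CLT}(a) applies.

Conversely, we may assume that $\alpha$ is a solution. Then $\alpha+x\omega>0$, and $\Arg P_X(\ii)=\theta$ by integration. On the regular part of $V$,
\[
(\alpha+z(y)\omega)^p=\prod_{j=1}^p(\lambda'_j+z(y))\cdot\omega^p .
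\]
The point $\lambda_j'+z(y)$ lies on the segment from $\lambda_j'+x>0$ to $\lambda'_j+\ii$, so its argument lies in $(0,\arccot\lambda'_j]$. By \eqref{restriction}, the product lies in the convex sector $\{0<\Arg\leq\theta\}$, and in its interior if $V\neq X$. Integrating over $V$ gives \eqref{segment}.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We prove Theorem~\ref{thm-main} together with Theorem~\ref{thm-super}(a). The first lemma expresses the slicing angle through the zeros of $P_V$.

\begin{lma}\label{lma-zeros}
Suppose that $P_V(\ii t)\neq0$ for all $t\geq1$. Then
\begin{equation}\label{root-formula}
\vartheta_V=\sum_{r\in\mathbb R}\arccot(-r)+\sum_{\Im r>0}\beta(r),
\end{equation}
where $r$ runs over the zeros of $P_V$ with multiplicity, and $\beta(r)\in(0,2\pi)$ is an argument of $|r|^2-1-2\ii\Re r$. In particular $\vartheta_V>0$, and if $P_V$ has a non-real zero with $\Re r\geq0$, then $\vartheta_V\geq\pi$.
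\end{lma}

\begin{proof}
Factor $P_V$ over $\mathbb R$. For a real zero $r$, the factor $\ii t-r$ stays in the upper half-plane. Its argument tends to $\frac\pi2$ as $t\to+\infty$ and equals $\arccot(-r)$ at $t=1$. A pair $r,\bar r$ of non-real zeros contributes the factor
\[
(\ii t-r)(\ii t-\bar r)=|r|^2-t^2-2\ii t\Re r .
\]
For $t\geq1$ this factor avoids $[0,+\infty)$. Indeed, it is real only if $\Re r=0$, and in that case $|r|<1$ by assumption. Its argument in $(0,2\pi)$ is therefore continuous, tends to $\pi$ as $t\to+\infty$, and equals $\beta(r)$ at $t=1$. This proves \eqref{root-formula}. All terms in \eqref{root-formula} are positive, and $\beta(r)\geq\pi$ if $\Re r\geq0$.
\end{proof}

Next we compare $\vartheta_V$ with the argument along the segment. Consider the closed convex set
\[
\Omega=\{z\in\mathbb C:\ \Re z\geq0,\ \Im z\geq0,\ \Re z+x\Im z\geq x\}.
\]
Its boundary consists of the ray $[x,+\infty)$, the segment from $x$ to $\ii$, and the ray $\{\ii t:t\geq1\}$.

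\begin{lma}\label{lma-branch}
Suppose that $P_V$ has no zero in $\Omega$. Then there is a continuous argument $\Theta_V$ of $P_V$ on $\Omega$ with $\Theta_V(x)=0$, and $\vartheta_V=\Theta_V(\ii)$.
\end{lma}

\begin{proof}
The polynomial $P_V$ is positive on $[x,+\infty)$ and $\Omega$ is convex. Hence $\Theta_V$ exists and vanishes on this ray. Since $P_V(z)/z^p$ tends to a positive number as $|z|\to\infty$, following large circular arcs from the real axis shows that $\Theta_V(z)-p\Arg z\to0$ as $|z|\to\infty$ in $\Omega$. Thus $\Theta_V(\ii t)\to\frac{p\pi}2$.
\end{proof}

\begin{prop}\label{prop-suff}
Assume that $\theta\leq\frac\pi2$, or that $n\leq9$ and $\theta\leq\Phi_n$. If $\CY$ holds, then \eqref{dHYM} is solvable.
\end{prop}

\begin{proof}
Since $\vartheta_V\leq\theta<\pi$, Lemma~\ref{lma-zeros} shows that the non-real zeros of $P_V$ have negative real part. A real zero $r$ satisfies $\arccot(-r)\leq\vartheta_V\leq\theta$. The second inequality is strict if $V\neq X$. The first is strict if $V=X$, because \eqref{root-formula} then has at least one further term. Hence $r<-\cot\theta\leq x$. It follows that no $P_V$ has a zero in $\Omega$. In particular, $[\alpha+x\omega]$ is K\"ahler by Theorem~\ref{thm-DP}.

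We claim that every zero $r$ of $P_V$ satisfies
\begin{equation}\label{sector}
|\Arg(r-x)|\geq\theta_* .
\end{equation}
If $\theta\leq\frac\pi2$, then $x=0$ and $\theta_*=\frac\pi2$, and we have just seen that $\Re r<0$. Otherwise $\theta_*=\theta\leq\Phi_n$, and \eqref{sector} follows from Theorem~\ref{thm-HHS} applied to $P_V(x+w)=\int_V(\alpha+x\omega+w\omega)^p$.

Put $w_r=(r-x)/(\ii-x)$. Since $\theta_*\geq\frac\pi2$, \eqref{sector} shows that $r-x$ has an argument in $[\theta_*,\theta_*+\pi]$, so $\Im w_r\geq0$. Summing over all zeros of $P_V$, we obtain
\[
\frac{d}{dy}\Theta_V(z(y))=\sum_r\Im\frac1{y-w_r}=\sum_r\frac{\Im w_r}{|y-w_r|^2}\geq0 .
\]
By Lemma~\ref{lma-branch}, $0\leq\Theta_V(z(y))\leq\vartheta_V$ for $y\in[0,1]$. Since $\vartheta_V<\vartheta_X=\theta$ for $V\neq X$, Lemma~\ref{lma-segment} gives a solution.
\end{proof}

\begin{prop}\label{prop-nec}
Assume that $n\leq9$ and $\theta\leq\Phi_n$. If \eqref{dHYM} is solvable, then $\CY$ holds.
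\end{prop}

\begin{proof}
By Lemma~\ref{lma-segment}, $[\alpha+x\omega]$ is K\"ahler and $P_V$ has no zero on the segment from $x$ to $\ii$. Suppose that $r\in\Omega$ is a zero of $P_V$. Then Theorem~\ref{thm-HHS} and the definition of $\Omega$ give
\[
\Phi_n\leq\Arg(r-x)\leq\theta_*\leq\Phi_n .
\]
Thus $\Arg(r-x)=\theta_*>\frac\pi2$. Since $\Re r\geq0$, this places $r$ on the segment, which is impossible.

Hence Lemma~\ref{lma-branch} applies, and $\vartheta_V$ is defined. By \eqref{segment}, $\Arg P_V(z(y))$ is continuous on $[0,1]$ and vanishes at $y=0$, so it equals $\Theta_V(z(y))$. Therefore $\vartheta_V=\Arg P_V(\ii)$. This number equals $\theta$ if $V=X$ and is smaller than $\theta$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-super}(a)]
Combine Propositions~\ref{prop-suff} and \ref{prop-nec}, recalling that $\Phi_n>\frac\pi2$ for $n\leq9$.
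\end{proof}

\begin{rem}\label{rem-formulation}
Under $\CY$ we have $0<\vartheta_V<\pi$, so $\Im Z_V(1)>0$ is automatic. If $n=3$ and $\theta<\frac\pi2$, the zeros of the cubic $P_X$ lie in the open left half-plane, and the Routh-Hurwitz criterion gives \eqref{Chern3}. Conversely, \eqref{Chern3} excludes zeros of $Z_X(t)$ for $t\geq1$, and $\Im Z_V(1)>0$ does the same for curves and surfaces. So the case $n=3$ of Theorem~\ref{thm-main} recovers the main theorem of \cite{ChuLee}.
\end{rem}

\section{Counter-examples in dimension at least ten}

In this section we prove Theorem~\ref{thm-counter}. Fix $n\geq10$. We start from a truncated binomial polynomial. For $n=10$, the lemma below is equivalent, under $u\mapsto1/u$, to the example found numerically in \cite{HHS}.

\begin{lma}\label{lma-truncated}
The polynomial $g_\infty(u)=\sum_{k=2}^7\binom nku^k$ has a zero with positive real part.
\end{lma}

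\begin{proof}
Write $e_k=\binom nk$. If all zeros of the quintic $g_\infty(u)/u^2$ were in the closed left half-plane, then by the Routh-Hurwitz criterion and continuity, its fourth Hurwitz determinant
\[
\Delta=(e_3e_4-e_2e_5)(e_5e_6-e_4e_7)-(e_3e_6-e_2e_7)^2
\]
would be non-negative. However,
\[
\begin{split}
\frac{\Delta}{e_3e_4e_5e_6}
&=\frac{2(n+1)}{5(n-2)}\cdot\frac{2(n+1)}{7(n-4)}-\frac{2(n-5)}{3(n-3)}\left(\frac{4(n+1)}{7(n-2)}\right)^2\\
&=\frac{4(n+1)^2(-19n^2+255n-674)}{735(n-2)^2(n-3)(n-4)} .
\end{split}
\]
The quadratic $-19n^2+255n-674$ equals $-24$ at $n=10$ and is decreasing for $n\geq10$.
\end{proof}

The manifold is obtained from $\mathbb{CP}^n$ by two blow-ups. The first removes the terms of degree greater than seven from $(1+u)^n$. The second removes the terms of degree less than two, and it also makes the dHYM equation solvable.

Let $Y\subset\mathbb{CP}^n\times\mathbb{CP}^7$ be the blow-up of $\mathbb{CP}^n$ along a linear subspace of codimension $8$. Let $H$ and $G$ be the pull-backs of the hyperplane classes of the two factors. The exceptional divisor $D$ has class $H-G$, and $H^{n-k}G^k$ equals $1$ for $k\leq7$ and $0$ for $k\geq8$. For an integer $m\geq3$, consider the very ample classes
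\[
A=(m-1)H+G,\qquad B=H+(m-1)G .
\]
Note that $A-B=(m-2)D$ and that $mA-B$ is nef. Put
\[
a_k=m^{-n}A^{n-k}B^k,\qquad\tau=\frac{a_3}{a_2},\qquad g(u)=\sum_{k=2}^n\binom nka_ku^k .
\]
As $m\to\infty$, we have $a_k\to H^{n-k}G^k$, so $g\to g_\infty$ and $\tau\to1$. By Lemma~\ref{lma-truncated} and Rouch\'e's theorem, we can fix $m$ so large that $g$ has a zero $\zeta$ with $\Re\zeta>0$ and
\begin{equation}\label{tau}
(n-2)\tau>n-3 .
\end{equation}
The zero $\zeta$ is not real, since the coefficients of $g$ are non-negative. We choose it with $\Im\zeta>0$.

Let $S\subset Y$ be the intersection of $n-1$ general members of $|A|$. By Bertini's theorem, $S$ is a smooth curve and $S\cap D$ is finite. Let $\nu:X\to Y$ be the blow-up along $S$, with exceptional divisor $E$. We continue to write $A$ and $B$ for their pull-backs to $X$. The chosen members of $|A|$ define an embedding $X\subset Y\times\mathbb{CP}^{n-2}$, and
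\[
h=A-E
\]
is the pull-back of the hyperplane class of $\mathbb{CP}^{n-2}$. Hence $h$ and $B$ are nef, $h^{n-1}=0$, and every combination of $h$ and $B$ with positive coefficients is K\"ahler. Since $\nu(E)$ is a curve, $B^2\cdot E=0$, that is,
\begin{equation}\label{relation}
B^2\cdot h=B^2\cdot A .
\end{equation}
Consequently,
\begin{equation}\label{X-numbers}
h^n=h^{n-1}B=0,\qquad h^{n-k}B^k=m^na_k\quad\text{for }k\geq2 .
\end{equation}

For an irreducible $p$-dimensional subvariety $V\subset X$, put
\[
v_k=V\cdot h^{p-k}B^k\geq0,\qquad 0\leq k\leq p .
\]
These numbers are not all zero, since $h+B$ is ample. The next lemma controls them uniformly in $V$.

\begin{lma}\label{lma-uniform}
\begin{enumerate}
\item[(a)] If $V\not\subset\nu^{-1}(D)$, then $v_{k+1}\leq v_k$ for $2\leq k<p$.
\item[(b)] If $V\subset\nu^{-1}(D)$, then $v_{k+1}\leq mv_k$ for $1\leq k<p$.
\end{enumerate}
\end{lma}

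\begin{proof}
In case (a), the cycle $V\cdot\nu^*D$ is effective or zero. By \eqref{relation}, for $k\geq2$,
\[
v_k-v_{k+1}=V\cdot h^{p-k-1}B^k(A-B)=(m-2)\,V\cdot\nu^*D\cdot h^{p-k-1}B^k\geq0 .
\]
In case (b), $V\cdot E$ is represented by a cycle supported in $V\cap E\subset\nu^{-1}(S\cap D)$. This set is a finite union of fibres of $\nu$, so $V\cdot E\cdot B=0$. Hence, for $k\geq1$,
\[
mv_k-v_{k+1}=V\cdot h^{p-k-1}B^k(mA-B)\geq0 .\qedhere
\]
\end{proof}

Now fix $\theta\in(0,\pi)$ and put $s=\sin\frac\theta2$. For $\psi\in[\frac\theta4,\frac{\theta+\pi}4]$ and small $\rho>0$, define real classes $[\alpha]$ and $[\omega]$ by
\begin{equation}\label{classes}
[\alpha]+\ii[\omega]=\rho^{-1}e^{\ii\rho^2}\big(h+\rho e^{\ii\psi}B\big).
\end{equation}
Explicitly, $[\alpha]=x_1h+x_2B$ and $[\omega]=y_1h+y_2B$, where
\[
x_1=\frac{\cos\rho^2}\rho,\quad x_2=\cos(\psi+\rho^2),\quad y_1=\frac{\sin\rho^2}\rho,\quad y_2=\sin(\psi+\rho^2).
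\]
Both classes are K\"ahler for small $\rho$. In what follows, the constants $c,C>0$ and the constants in $O(\cdot)$ depend only on $n$, $m$ and $\theta$. In particular, they do not depend on $V$.

\begin{prop}\label{prop-solvable}
For all sufficiently small $\rho$, there is $\psi=\frac\theta2+O(\rho)$ such that \eqref{dHYM} is solvable for the classes \eqref{classes}.
\end{prop}

\begin{proof}
By \eqref{X-numbers}, $P_X(\ii)=m^n\rho^{-n}e^{\ii n\rho^2}g(\rho e^{\ii\psi})$. Since
\[
g(u)=\binom n2a_2u^2\Big(1+\frac{(n-2)\tau}3u+O(|u|^2)\Big),
\]
the number $P_X(\ii)$ has an argument of the form
\[
2\psi+\frac{(n-2)\tau}3\rho\sin\psi+O(\rho^2),
\]
depending continuously on $\psi$. By the intermediate value theorem, we can choose $\psi$ so that this argument equals $\theta$. Then $F_\theta(P_X(\ii))=0$, $\psi=\frac\theta2+O(\rho)$, and
\begin{equation}\label{gap}
\theta-2\psi=\frac{(n-2)\tau s}3\rho+O(\rho^2).
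\end{equation}

By Theorem~\ref{thm-CLT}(b), it remains to show that $F_\theta(P_V(\ii))>0$ whenever $p\leq n-1$. Expanding \eqref{classes} gives
\begin{equation}\label{expansion}
\rho^p\sin\theta\cdot F_\theta(P_V(\ii))=\sum_{k=0}^p\binom pkv_k\rho^k\sin\delta_k,
\end{equation}
where $\delta_k=\theta-p\rho^2-k\psi$. By \eqref{gap},
\begin{align*}
\sin\delta_0&=\sin\theta+O(\rho),&\sin\delta_1&=s+O(\rho),\\
\sin\delta_2&=\frac{(n-2)\tau s}3\rho+O(\rho^2),&\sin\delta_3&=-s+O(\rho).
\end{align*}
For small $\rho$, the terms with $k=0,1$ in \eqref{expansion} add up to at least $c(v_0+\rho v_1)$. This settles the case $p=1$, so assume $p\geq2$.

Suppose that $V\subset\nu^{-1}(D)$. By Lemma~\ref{lma-uniform}(b), the terms with $k\geq2$ add up to at least $-C\rho^2v_1$, and $v_0,v_1$ do not both vanish. So \eqref{expansion} is positive for small $\rho$.

Suppose that $V\not\subset\nu^{-1}(D)$. By Lemma~\ref{lma-uniform}(a), $v_k\leq v_2$ for $k\geq2$, and $v_0,v_1,v_2$ do not all vanish. Since $\binom p3=\frac{p-2}3\binom p2$, we have
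\[
\sum_{k=2}^p\binom pkv_k\rho^k\sin\delta_k\geq\binom p2v_2\rho^3\Big(\frac s3\big((n-2)\tau-(p-2)\big)-C\rho\Big).
\]
As $p-2\leq n-3$, \eqref{tau} shows that the right hand side is at least $c\rho^3v_2$ for small $\rho$. So \eqref{expansion} is again positive.

In all cases, the required smallness of $\rho$ is independent of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
Take the classes given by Proposition~\ref{prop-solvable}. By \eqref{X-numbers},
\[
P_X(z)=m^n\sum_{k=2}^n\binom nka_k(x_1+zy_1)^{n-k}(x_2+zy_2)^k .
\]
This vanishes when $x_2+zy_2=\zeta(x_1+zy_1)$, that is, at
\[
z_\rho=\frac{\zeta x_1-x_2}{y_2-\zeta y_1}.
\]
As $\rho\to0$, we have $\rho z_\rho\to\zeta/s$. For small $\rho$, the zero $z_\rho$ therefore has positive real and imaginary parts. If $\varphi_X$ is defined, then $\beta(z_\rho)>\pi$, so $\vartheta_X>\pi$ by \eqref{root-formula}. Hence $\varphi_X<0$.
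\end{proof}

\begin{rem}
Since $P_X(\ii)$ has argument $\theta$, the angle $\vartheta_X$, if defined, exceeds the phase of the solution by a positive multiple of $2\pi$. Thus in these examples the algebraic lifted angle of \cite{CY} does not compute the analytic one.
\end{rem}

\section{A criterion in all dimensions}

In this section we prove Theorem~\ref{thm-all}. In high degree we can no longer confine the zeros of $P_V$ to a half-plane. The next lemma gives the monotonicity of the argument directly on the segment from $0$ to $\ii$.

\begin{lma}\label{lma-monotone}
Let $b_0,\dots,b_p$ be a positive log-concave sequence with $p\geq1$, and put $b_k=0$ for $k>p$. Let $P(z)=\sum_kb_kz^k/k!$. If $b_3<6b_1$ and $\Re P(\ii)>0$, then for $y\in(0,1]$ the number $P(\ii y)$ lies in the open first quadrant, and its argument is non-decreasing in $y$.
\end{lma}

\begin{proof}
Put $\kappa=b_3/b_1<6$. By log-concavity, $b_{k+2}\leq\kappa b_k$ for $k\geq1$, and $\kappa b_0\leq b_2$. Write $P(\ii y)=R(y)+\ii I(y)$, and put $s=\kappa y^2<6$. The terms in the alternating sums for $I$ and $R'$ decrease in absolute value. The same holds for $R$ and $I'$ from the second term on. Therefore
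\begin{align*}
I&\geq b_1y\Big(1-\frac s6\Big),&-R'&\geq b_2y\Big(1-\frac s6\Big),\\
I'&\geq b_1\Big(1-\frac s2\Big),&R&\leq b_0-\frac{b_2y^2}2+\frac{b_4y^4}{24}.
\end{align*}
In particular $I>0$ and $R'\leq0$ on $(0,1]$, so that $0<R(1)\leq R(y)\leq b_0$. It remains to prove that $RI'-R'I\geq0$.

This is clear if $s\leq2$. If $s>2$, then $b_0\leq b_2y^2/s$ and
\[
0<R\leq b_2y^2\Big(\frac1s-\frac12+\frac s{24}\Big).
\]
The last factor is negative for $3\leq s<6$, so $s<3$. Using $R\leq b_2y^2/s$, we conclude that
\[
RI'-R'I\geq b_1b_2y^2\left(\Big(1-\frac s6\Big)^2-\Big(\frac12-\frac1s\Big)\right)\geq b_1b_2y^2\Big(\frac14-\frac16\Big)>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
Assume that $[\alpha]$ is K\"ahler and that (i) and (ii) hold. Put $\theta=\pi-\Arg Z_X(1)\in(0,\frac\pi2)$. By \eqref{Z-P}, condition (ii) says that
\begin{equation}\label{principal}
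0<\Arg P_V(\ii)<\Arg P_X(\ii)=\theta\qquad\text{for }V\neq X .
\end{equation}
We have $P_V(z)=\sum_kb_kz^k/k!$, where
\[
b_k=\frac{p!}{(p-k)!}\int_V\alpha^{p-k}\wedge\omega^k .
\]
This sequence is positive and log-concave, being a product of two such sequences. For $p\geq5$, the inequality $b_3<6b_1$ is (i). For $p\leq4$, it follows from $b_1-\frac16b_3=\Im P_V(\ii)>0$. By Lemma~\ref{lma-monotone},
\[
0<\Arg P_V(\ii y)\leq\Arg P_V(\ii)\qquad\text{for }y\in(0,1].
\]
Together with \eqref{principal} and Lemma~\ref{lma-segment}, in which $x=0$, this gives a solution.

Conversely, assume that $\alpha$ solves \eqref{dHYM} with $\theta\in(0,\frac\pi2)$. Then $\alpha$ is K\"ahler, and \eqref{principal} follows from \eqref{restriction} by integration. This proves (ii). To prove (i), let $\mu_1\geq\dots\geq\mu_p>0$ be the eigenvalues of $\omega|_V$ with respect to $\alpha|_V$ at a regular point of $V$. By \eqref{restriction},
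\[
\sum_{j=1}^p\arctan\mu_j<\frac\pi2 .
\]
Put $M=\mu_2+\dots+\mu_p$. For $j\geq2$ we have $\mu_j<1$, hence $\mu_j\leq\frac4\pi\arctan\mu_j$, and so $M<2$. Since $\arctan$ is subadditive on $[0,+\infty)$, we also have $\arctan\mu_1+\arctan M<\frac\pi2$, that is, $\mu_1M<1$. The elementary symmetric functions of the $\mu_j$ therefore satisfy
\[
\sigma_2\leq\mu_1M+\frac{M^2}2<3,\qquad\sigma_3\leq\frac{\sigma_1\sigma_2}3<\sigma_1 .
\]
Since $\sigma_k\,\alpha^p=\binom pk\alpha^{p-k}\wedge\omega^k$ on $V$, integrating $\sigma_3<\sigma_1$ gives (i).
\end{proof}

\begin{rem}
Condition (i) cannot be omitted in any dimension $n\geq5$, as the examples of Zhang \cite{Zhang} show. Take a flat torus without proper subvarieties of positive dimension, and let $\alpha=\lambda\omega$ with $n\arccot\lambda\in(2\pi,\frac{5\pi}2)$. Then $\lambda>0$ and (ii) holds. By the maximum principle, the only possible phase is $n\arccot\lambda$.
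\end{rem}

\section{Counter-example on the blow-up of a torus}

Let $T$ be a very general complex torus of dimension three, so that $T$ contains no curves or surfaces. Let $X$ be the blow-up of $T$ at one point, with exceptional divisor $E\cong\mathbb{CP}^2$. Every proper irreducible subvariety of $X$ of positive dimension lies in $E$. Such manifolds are also mentioned in \cite{Zhang} in connection with the conjecture of \cite{CJY}. Here we need classes whose winding angle lies in the supercritical range.

Let $\eta$ be the pull-back of a K\"ahler class on $T$ with $\eta^3=1$. For positive parameters $q,\varepsilon,a$, put
\[
[\alpha]=\lambda\eta-qE,\qquad[\omega]=\eta-aE,\qquad\lambda=\varepsilon-\frac q2 .
\]
The class $[\omega]$ is K\"ahler for small $a$. We have
\[
P_X(z)=(\lambda+z)^3-(q+az)^3,\qquad P_V(z)=\deg V\cdot(q+az)^p\quad\text{for }V\subset E .
\]

\begin{proof}[Proof of Theorem~\ref{thm-super}(b)]
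Fix $\theta\in(\frac{5\pi}6,\pi)$. As $q$ increases from $2/\sqrt3$ to $+\infty$, the angle $\arccot(-\frac{3q}2)$ increases from $\frac{5\pi}6$ to $\pi$. Choose $2/\sqrt3<q_1<q_2$ with
\[
\arccot\Big(-\frac{3q_1}2\Big)<\theta<\arccot\Big(-\frac{3q_2}2\Big).
\]
Let $q\in[q_1,q_2]$ and $0<\varepsilon<q_1/2$, so that $\lambda<0$. For $a=0$, the zeros of the cubic $P_X$ are
\[
\frac{3q}2-\varepsilon\qquad\text{and}\qquad-\varepsilon\pm\frac{\sqrt3}2q\ii .
\]
None of them lies on the imaginary axis, and the right hand side of \eqref{root-formula} equals
\[
\arccot\Big(\varepsilon-\frac{3q}2\Big)+\Arg\Big(\frac{3q^2}4-1+\varepsilon^2+2\varepsilon\ii\Big).
\]
Since $3q^2>4$, this tends to $\arccot(-\frac{3q}2)$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that it is less than $\theta$ at $q=q_1$ and greater than $\theta$ at $q=q_2$.

The zeros of $P_X$ depend continuously on $(q,a)$. Hence, for small $a>0$, the angle $\vartheta_X$ is defined and continuous for $q\in[q_1,q_2]$, and the same two inequalities hold at the endpoints. We can therefore choose $q$ with $\vartheta_X=\theta$. For $V\subset E$ and small $a$,
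\[
\vartheta_V=p\arccot\frac qa\leq2\arccot\frac{q_1}a<\theta .
\]
Thus $\CY$ holds.

Suppose that there is a supercritical solution. For $j\neq k$, its eigenvalues satisfy $\arccot\lambda_j+\arccot\lambda_k<\pi$, that is, $\lambda_j+\lambda_k>0$. Hence its trace is positive everywhere. This contradicts
\[
\int_X\alpha\wedge\omega^2=\lambda-qa^2<0 .\qedhere
\]
\end{proof}

\begin{rem}
For small $a$, these classes also satisfy the Chern number inequality \eqref{Chern3}. Indeed, at $a=0$ it reads $8\lambda^3+q^3>0$, which holds because $2\lambda+q=2\varepsilon>0$. The manifold in Theorem~\ref{thm-super}(b) cannot be projective: by Lemma~\ref{lma-zeros} and Theorem~\ref{thm-CLT}(b), $\CY$ is sufficient on projective manifolds for every $\theta\in(0,\pi)$.
\end{rem}

\end{document}
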